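\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bZ{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\fJ{\mathfrak J}
\DeclareMathOperator\homology{H}
\renewcommand\H{\homology}
\renewcommand\d{\mathrm d}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\rank{rank}
\newcommand\vol{\mathrm{vol}}
\newcommand\Frob{\mathrm{Frob}}
\newcommand\oco{\mathrm{oco}}
\newcommand\hotimes{\mathbin{\widehat\otimes}}
\newcommand\define[1]{\emph{#1}}

\title{Jump loci, periods, and strict Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask whether the cochain-level Poincar\'e duality that drives the AKSZ construction can be made strict. For simply connected manifolds it can, by a theorem of Lambrechts and Stanley. We construct closed oriented manifolds of every dimension $d\geq 3$, hyperbolic when $d=3$, whose cochain algebra is not quasiisomorphic to any finite-dimensional dg algebra, commutative or not, with a trace detecting the top class. We prove the analogous statement for Serre duality on every projective Calabi--Yau manifold of dimension at least three with $\H^1(\cO)=0$. In both cases the obstruction is a period. It follows that homotopy Frobenius algebras cannot in general be rectified. It also follows that these $3$-manifolds, and a pair of objects on each such Calabi--Yau threefold, have Chern--Simons potentials that are not polynomial in any formal coordinates, even after massive fields are added.
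\end{abstract}
\maketitle

\setcounter{subsection}{-1}

\subsection{}
This paper began with a question about the input to the AKSZ construction. In Johnson-Freyd's Poisson version of that construction \cite{JF13}, and in its extension to manifolds with boundary \cite{JF16}, spacetime enters only through its cochains, on which Poincar\'e duality is lifted to a homotopy Frobenius structure. There are infinitely many homotopies, and one would like to know whether they are needed. If the cochains could be replaced by a strict finite-dimensional Frobenius algebra, then the space of fields would be finite-dimensional, and the Chern--Simons action would be a cubic polynomial on it. For matrix gauge groups a noncommutative replacement would do just as well.

We will show that in general there is no such replacement, even a noncommutative one. The topological statement is Theorem~\ref{betti}, with examples in section~\ref{examples}. The holomorphic statement is Theorem~\ref{holomorphic}. Rectification and potentials are discussed starting in section~\ref{diagonals}.

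Here is the idea. A dg algebra up to quasiisomorphism sees only a formal neighborhood in a moduli space, and there every closed form is exact. A finite-dimensional model puts an algebraic structure on this neighborhood, and a trace makes a certain form \emph{algebraically} exact. This algebraic structure need not be the geometric one: the cohomology of a torus is a finite-dimensional model whose coordinates are the logarithms of the holonomies. But a sufficiently curved jump locus forces the two structures to agree up to finite covers, and for the geometric structure the form has nonzero periods.

\subsection{} \label{definitions}
We work over $\bC$; real or rational models can be complexified. Our dg categories have finitely many objects and need not have identities, so a dg algebra is the case of one object. We write $B(a,b)$ for the complex of maps from $b$ to $a$, and $\partial$ for its differential. A \define{model} of a dg category $\Omega$ is a dg category with the same objects, joined to $\Omega$ by a zigzag of quasiisomorphisms. A \define{trace of degree $d$} on $B$ is a collection of linear maps $\varepsilon : B(a,a)^d \to \bC$, extended by zero to other degrees, such that
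$$ \varepsilon(\partial \alpha) = 0, \qquad \varepsilon(\alpha\beta) = (-1)^{|\alpha||\beta|}\varepsilon(\beta\alpha). $$

\subsection*{Definition}
A \define{finite $d$-oriented model} of $\Omega$ is a finite-dimensional model with a trace of degree $d$ that is nonzero on cohomology.\\[-4pt]

We do not ask that the pairing $\varepsilon(\alpha\beta)$ be nondegenerate, nor that $\varepsilon$ be compatible with an orientation given in advance. Every finite-dimensional symmetric dg Frobenius algebra with pairing of degree $-d$ and nonzero cohomology is a finite $d$-oriented model of itself. For a closed oriented $d$-manifold, each half of the definition is easy to arrange separately: simplicial cochains are finite-dimensional, and de Rham forms have a trace.

\subsection{} \label{history}
Lambrechts and Stanley \cite{LS} proved that every simply connected closed oriented manifold has a finite-dimensional commutative model with strict Poincar\'e duality. H\'ajek \cite{Hajek} also treats connected commutative algebras of finite type in odd dimension. Closed oriented manifolds of dimension at most two are formal, so their cohomology is such a model. For homotopy Frobenius structures at the level of graphs, see \cite{JF14,NW}.

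Without simple connectivity, finite-dimensional \emph{commutative} models are known to be obstructed. Building on \cite{DP}, Budur and Wang \cite{BW20} showed that such a model forces every component through the trivial character of a cohomology jump locus to be a subtorus; see also \cite{PS}. We take from these papers the idea of comparing two algebraic structures on one formal jump locus. Their obstruction cannot apply to noncommutative models, since finite-dimensional ones always exist. Proper dg algebras with no finite-dimensional model at all are known from \cite{Efimov,Orlov}.

The other idea we borrow is that a potential makes something exact. Davison \cite{Davison} used it to show that the group algebra of a closed hyperbolic manifold does not come from a superpotential, contrary to a conjecture of Ginzburg \cite{Ginzburg}. That obstruction disappears on completion, where formal potentials exist \cite{KS09,VdB}, and the completion is all that a quasiisomorphism class of cochains remembers. The new step here is to recover the algebraic structure from the completion. To our knowledge, Theorems~\ref{betti} and~\ref{holomorphic} give the first obstructions of this kind.

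\subsection{} \label{twisting}
Throughout, $(R,\fm)$ is a complete Noetherian local $\bC$-algebra with residue field $\bC$, and $B \hotimes R = \varprojlim B\otimes R/\fm^k$. A \define{Maurer--Cartan element} at the object $a$ is an element $y \in B(a,a)^1 \hotimes \fm$ with $\partial y + y^2 = 0$. Maurer--Cartan elements $y$ at $a$ and $y'$ at $b$ determine a \define{twisted complex}
$$ B_{y,y'} = \bigl(B(a,b)\hotimes R,\ \alpha \mapsto \partial \alpha + y\alpha - (-1)^{|\alpha|}\alpha y'\bigr), $$
and composition gives cochain maps $B_{y,y'}\otimes_R B_{y',y''} \to B_{y,y''}$. If $\delta$ is a $\bC$-derivation of $R$, then differentiating the Maurer--Cartan equation shows that $\delta y$ is a cocycle in $B_{y,y}$. Its class $[\delta y]$ is the \define{Kodaira--Spencer class}.

An element $g \in 1 + B(a,a)^0\hotimes \fm$ acts by the \define{gauge transformation} $y^g = gyg^{-1} - (\partial g)g^{-1}$. The maps $\alpha \mapsto g\alpha g'^{-1}$ are isomorphisms of twisted complexes that respect composition. They also respect Kodaira--Spencer classes, because $g(\delta y)g^{-1} - \delta(y^g)$ is the twisted differential of $(\delta g)g^{-1}$.

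A \define{chart} at $a$ is a Maurer--Cartan element over a power series ring $P_a = \bC[[\lambda_1,\dots,\lambda_n]]$ whose linear coefficients represent a basis of $\H^1 B(a,a)$. A local homomorphism $P_a \to R$ \define{specializes} a chart to a Maurer--Cartan element over $R$.

\subsection{Lemma} \label{transport}
\emph{Suppose that $\Omega$ has a chart $\omega_a$ at each object, and that $A$ is a finite-dimensional model of $\Omega$. Then $A$ has charts $y_a$, over the same rings $P_a$, with the following properties.}
\begin{enumerate}
\item \emph{For all specializations $\omega,\omega'$ of the $\omega_a$ and the corresponding specializations $y,y'$ of the $y_a$, there are isomorphisms $A_{y,y'} \simeq \Omega_{\omega,\omega'}$ in the derived category of $R$. On cohomology they respect composition, Kodaira--Spencer classes, and change of the ring $R$.}
\item \emph{There is a closed subscheme $V_a \subseteq A(a,a)^1$, containing $0$ and consisting of solutions of $\partial y + y^2 = 0$, such that $y_a$ defines an isomorphism $\widehat\cO_{V_a,0} \cong P_a$.}
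\end{enumerate}

\subsection*{Proof}
A quasiisomorphism of dg categories induces quasiisomorphisms of twisted complexes, as one sees from the complete $\fm$-adic filtration. It also induces a bijection on gauge classes of Maurer--Cartan elements; this is the Goldman--Millson theorem \cite{GM}, in the form for complete filtrations given in \cite{DR}. A gauge transformation changes linear coefficients by coboundaries. We can therefore carry charts along the zigzag, and (1) follows from section~\ref{twisting}.

Choose a complement $C_a$ to the coboundaries in $A(a,a)^1$. If $h \in A(a,a)^0\otimes\fm^k$, then $g = 1+h$ changes $y_a$ by $-\partial h$ modulo $\fm^{k+1}$. So a convergent product of gauge transformations moves $y_a$ into $C_a \otimes \fm$. Let $V_a \subseteq C_a$ be the scheme defined by $\partial y + y^2=0$. Its tangent space at $0$ is $C_a \cap \ker\partial \cong \H^1A(a,a)$, so $\widehat\cO_{V_a,0}\to P_a$ is an isomorphism on cotangent spaces. Its source is a quotient of a power series ring in $n$ variables, and that ring maps isomorphically to $P_a$. This proves (2). \qed

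\subsection{} \label{consequences}
We record what Lemma~\ref{transport} says about jump loci and about traces.

Let $K$ be a bounded complex of finite free modules over a Noetherian ring. Its \define{jump ideal} $J^i_k(K)$ is generated by the minors of size $\rank K^i - k+1$ of $\partial^{i-1}\oplus\partial^i$. It cuts out the locus where the $i$th cohomology of the fiber has dimension at least $k$, and it commutes with base change. Over a local ring it depends only on the class of $K$ in the derived category \cite[Section 2]{BW15}. Since $A$ is finite-dimensional, the complex $A_{y,y'}$ is defined over the coordinate ring of $V_a\times V_b$. Hence:
\begin{equation} \label{algebraic ideals}
\text{each jump ideal of $\Omega_{\omega_a,\omega_b}$ is the completion of an ideal $\fJ \subseteq \bC[V_a\times V_b]$.}
\end{equation}
Here the two charts are taken in independent variables, even if $a=b$.

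Suppose next that $\Omega$ has a trace $\tr$ of degree $d$, that $\tr: \H^d\Omega(a,a) \to \bC$ is an isomorphism for each $a$, and that $\H^{>d}\Omega(a,a)=0$. Any trace, extended $R$-linearly, kills twisted coboundaries. The module $\H^d(\Omega_{\omega,\omega})$ is cyclic by Nakayama's lemma, and $\tr$ maps it onto $R$, hence isomorphically. So if $A$ has a trace $\varepsilon$ of degree $d$, there are power series $u_a \in P_a$ such that $\varepsilon = u_a\tr$ on this module, for every specialization. If $\varepsilon$ is nonzero on cohomology, then some $u_a(0)$ is nonzero.

Let $R$ be a domain, and let $\omega$ and $\omega'$ be specializations of $\omega_a$ and $\omega_b$. Write $u_a$ and $u_b$ also for the respective images in $R$. Since $\varepsilon$ and $\tr$ are both cyclic,
\begin{equation} \label{same multiplier}
u_a = u_b \quad\text{whenever $\tr(\alpha\beta)\neq 0$ for some $\alpha\in \H^\bullet(\Omega_{\omega,\omega'})$ and $\beta \in \H^\bullet(\Omega_{\omega',\omega})$.}
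\end{equation}

Finally, choose a basis $e_j$ of $C_a$ with dual coordinates $y^j$, and set
$$ \Theta_a = \sum \varepsilon(e_{j_1}\cdots e_{j_d})\, \d y^{j_1}\wedge\dots\wedge \d y^{j_d}. $$
This form has constant coefficients, so it is the differential of a polynomial form. On the other hand, for derivations $\delta_1,\dots,\delta_d$ of $R$, Lemma~\ref{transport}(1) gives
\begin{equation} \label{theta}
\Theta_a(\delta_1,\dots,\delta_d) = u_a \sum_{\sigma\in S_d} \sgn(\sigma) \tr\bigl([\delta_{\sigma 1}\omega]\cdots[\delta_{\sigma d}\omega]\bigr).
\end{equation}

\subsection{Lemma} \label{periods}
\emph{Let $F$ be a finitely generated field over $\bC$, and let $\eta$ be a nonzero K\"ahler $d$-form on $F$. Suppose that $\eta$ is either a $\bC$-linear combination of forms $\d\log z_1\wedge\dots\wedge \d\log z_d$ with $z_i \in F^\times$, or the pullback of a regular form on a smooth projective variety whose function field lies in $F$. Then $\eta$ is not exact.}

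\subsection*{Proof}
Suppose that $\eta = \d\zeta$. Choose a smooth projective variety with function field $F$ and a normal crossings divisor in it, such that $\zeta$ is regular on the complement $U$. We may arrange that the $z_i$ are invertible on $U$, or in the second case that the rational map to the given variety is a morphism. Then $\eta$ is a nonzero global form with logarithmic poles. By Deligne \cite[3.2.13--14]{Deligne}, such forms inject into $\H^d(U;\bC)$. \qed

\subsection{} \label{manifolds}
Let $M$ be a closed connected oriented $d$-manifold with first Betti number $n$. Its complex de Rham algebra $\Omega^\bullet(M)$ has the trace $\int_M$. Choose closed $1$-forms $\omega^1,\dots,\omega^n$ representing a basis of $\H^1(M;\bZ)$. They give coordinates $t_1,\dots,t_n$ on the torus $T = \H^1(M;\bZ)\otimes \bC^\times$, whose points $t$ are rank-one local systems $L_t$. The cup product gives an invariant form on $T$,
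$$ \tau = \sum_{i_1<\dots<i_d} \Bigl(\int_M \omega^{i_1}\cdots\omega^{i_d}\Bigr)\, \d\log t_{i_1}\wedge\dots\wedge\d\log t_{i_d}. $$

A \define{jump hypersurface} is an irreducible hypersurface $Z = \{p=0\}\subset T$ such that, for some $i$, the generic dimension of $\H^i(M;L_t)$ on $Z$ exceeds its generic dimension on $T$. For a $3$-manifold with nonzero Alexander polynomial, the irreducible factors of that polynomial give examples. We call $Z$ \define{nondegenerate} if the Newton polytope of the irreducible Laurent polynomial $p$ has dimension $n$. In that case, for any field $E\supseteq \bC$ and any $c_i\in E$,
\begin{equation} \label{newton}
\text{if $p$ divides $\textstyle\sum_i c_i\, t_i\,\partial p/\partial t_i$, then all $c_i = 0$.}
\end{equation}
Indeed, the Newton polytope of a product is the sum of the Newton polytopes, so the quotient is a constant. The linear function with coefficients $c_i$ is then constant on the exponents of $p$, and these span affinely.

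\subsection{Theorem} \label{betti}
\emph{Let $M$ be a closed connected oriented $d$-manifold with $b_1(M)>d$. Suppose that the cup product $\bigwedge^d \H^1(M;\bC) \to \H^d(M;\bC)$ is nonzero, and that a nondegenerate jump hypersurface passes through the trivial character. Then $\Omega^\bullet(M)$ has no finite $d$-oriented model.}

\subsection*{Proof}
Suppose that $(A,\varepsilon)$ is one. The element $\omega(\lambda) = -\sum \lambda_i\omega^i$ is a chart for $\Omega = \Omega^\bullet(M)$. Let $y(\lambda)$, $V$, $u$, and $\Theta$ be as in sections~\ref{transport} and~\ref{consequences}; then $u(0)\neq0$. By de Rham's theorem, $\Omega_{\omega(\lambda),\omega(\mu)}$ computes the cohomology of $M$ with coefficients in $L_t$, where $t = e^{\lambda-\mu}$.

Let $Z = \{p=0\}$ be the given hypersurface. The cellular cochain complex of $M$ over $\bC[T]$ has a jump ideal $J$ with $0 \neq J \subseteq (p)$. By~(\ref{algebraic ideals}), there is an ideal $\fJ\subseteq \bC[V\times V]$ whose completion is the pullback of $J$ along $t = e^{\lambda-\mu}$.

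Choose an irreducible factor $g$ of $p(e^\lambda)$ in $\bC[[\lambda]]$. Let $R = \bC[[\lambda]]/(g)$, let $E$ be its field of fractions, and let $z_i = e^{\lambda_i}\in R$. Since $R$ has dimension $n-1$, the map $\bC[Z]\to R$ is injective. Thus $z$ is the generic point of $Z$, and $\bC(Z) = \bC(z) \subseteq E$. Let $F\subseteq E$ be the subfield generated by the coordinates of $y(\lambda)\in V(R)$. The fields $\bC(z)$ and $F$ are the two algebraic structures that we must compare.

Setting $\mu=0$ shows that $y(\lambda)$ lies on the subscheme of $V$ cut out by $\fJ(-,0)$. The completion of this subscheme at $0$ is defined by a nonzero ideal of $\bC[[\lambda]]$. Therefore $F$ has transcendence degree at most $n-1$.

We claim that $z$ is algebraic over $F$. Let $\fa\subseteq E[[\mu]]$ be the ideal generated by the image of $\fJ$. Its generators are polynomials in the coordinates of $y(\lambda)$ and of $y(\mu)$, and so they lie in $F[[\mu]]$. We can also compute $\fa$ from $J$. At the generic point of $Z$ the ideal $J$ is $(p)^m$ for some $m\geq1$, and a Laurent polynomial not divisible by $p$ becomes a unit in $E[[\mu]]$. Hence
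$$ \fa = \bigl(p(ze^{-\mu})\bigr)^m. $$
Let $D$ be any derivation of $E$ over $F$, acting on $E[[\mu]]$ through the coefficients. It kills the generators of $\fa$, so it preserves $\fa$. Therefore $p(ze^{-\mu})$ divides
$$ D\bigl(p(ze^{-\mu})\bigr) = \sum_i \frac{Dz_i}{z_i}\,\Bigl(t_i\frac{\partial p}{\partial t_i}\Bigr)(ze^{-\mu}). $$
Now $E[[\mu]]$ is the completed local ring of the torus $T_E$ at the point $z$. The polynomial $p$ vanishes at $z$ and is irreducible over $E$. So the divisibility already holds among Laurent polynomials, and~(\ref{newton}) gives $Dz_i=0$. In characteristic zero, an element killed by every derivation over $F$ is algebraic over $F$. This proves the claim.

It follows that $F' = F(z)$ has transcendence degree $n-1$, and so it is a finite extension of $\bC(Z)$. Renumber the coordinates so that $\partial g/\partial\lambda_n \neq 0$ in $R$. The derivations
$$ \frac{\partial g}{\partial\lambda_n}\frac{\partial}{\partial \lambda_i} - \frac{\partial g}{\partial\lambda_i}\frac{\partial}{\partial \lambda_n}, \qquad i<n, $$
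act on $R$, and they are linearly independent on $\bC(z)$. Thus they form a basis of the derivations $F'\to E$, and an identity between forms on $F'$ can be checked on derivations of $R$.

We have $\H^\bullet(M;L_z)\neq0$ over the field $E$, because $Z$ is a jump hypersurface. Poincar\'e duality, after clearing denominators, gives classes $\alpha \in \H^\bullet(\Omega_{\omega(\lambda),0})$ and $\beta\in\H^\bullet(\Omega_{0,\omega(\lambda)})$ over $R$ with $\int_M\alpha\beta\neq0$. By~(\ref{same multiplier}), the image of $u$ in $R$ is the constant $u(0)$. The Kodaira--Spencer class of a derivation $\delta$ is $-\sum (\delta \log z_i)[\omega^i]$. Equation~(\ref{theta}) now says that
$$ \Theta = (-1)^d\, d!\; u(0)\; \tau|_Z $$
as forms on $F'$. In particular $\tau|_Z$ is exact on $F'$, and by Lemma~\ref{periods} it must vanish.

If $\tau|_Z=0$, then $\d p\wedge\tau$ vanishes at every point of $Z$. Expanding $\d p = \sum (t_i\,\partial p/\partial t_i)\,\d\log t_i$ and applying~(\ref{newton}) to each coefficient gives $\d\log t_i\wedge \tau = 0$ for all $i$. Since $n>d$, this forces $\tau=0$, contrary to the hypothesis. \qed

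\subsection{Example} \label{examples}
We construct a manifold satisfying the hypotheses of Theorem~\ref{betti} in each dimension $d\geq3$. Start with
$$ M_0 = (S^1\times S^{d-1}) \mathbin{\#} (S^1)^d, \qquad \pi_1 M_0 = \langle \gamma_0\rangle * \bZ^d. $$
Let $\gamma_1,\dots,\gamma_d$ generate $\bZ^d$, and let $t_0,\dots,t_d$ be the values of a character on the generators. With $[a,b] = aba^{-1}b^{-1}$, let $K\subset M_0$ be an embedded circle representing
$$ w = \gamma_0[\gamma_1,\gamma_0]\gamma_0^{-1}\cdot[\gamma_2,\gamma_0]\cdots[\gamma_d,\gamma_0]. $$
If $d\geq4$, let $M$ be the result of surgery on $K$. If $d=3$, let $m$ be the meridian and $\ell$ the null-homologous longitude of $K$, and let $M$ be the result of Dehn surgery with slope $m+k\ell$, for any integer $k\neq0$.

In either case $\H_1(M;\bZ) = \H_1(M_0;\bZ) = \bZ^{d+1}$. Since $K$ is null-homologous, the map $M_0\to (S^1)^{d+1}$ classifying the abelianization can be made constant near $K$. It then extends by a constant over the piece that is glued in, and the fundamental classes of $M$ and $M_0$ have the same image. So the cup product $\bigwedge^d\H^1(M)\to\H^d(M)$ is nonzero.

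Suppose that $(t_1,\dots,t_d)\neq(1,\dots,1)$. Then $\bZ^d$ has no twisted cohomology, so $\H^1(M_0;L_t)$ is one-dimensional. It is spanned by the cocycle that is $0$ on $\bZ^d$ and $1$ on $\gamma_0$. This cocycle takes the value $t_i-1$ on $[\gamma_i,\gamma_0]$, and so its value on $w$ is
$$ p(t) = t_0(t_1-1) + (t_2-1)+\dots+(t_d-1). $$
The polynomial $p$ is irreducible, being monic and linear in $t_2$. It vanishes at the trivial character, and its Newton polytope has dimension $d+1$. It remains to see that $p=0$ is a jump hypersurface for $M$.

If $d\geq4$, then $\pi_1M$ is the quotient of $\pi_1M_0$ by $w$. So $\H^1(M;L_t)$ is the kernel of multiplication by $p(t)$ on $\bC$, as required.

If $d=3$, let $M^\circ$ be the exterior of $K$, and consider the exact sequence
$$ 0\to \H^1(M_0;L_t)\to \H^1(M^\circ;L_t)\to \H^2(M_0,M^\circ;L_t) \to \H^2(M_0;L_t). $$
By Poincar\'e duality, the last map is the transpose of the restriction $\H^1(M_0;L_t^{-1})\to\H^1(K;\bC)$. It is therefore injective when $p(t^{-1})\neq0$. For such $t$, the group $\H^1(M^\circ;L_t)$ is spanned by the cocycle above, which takes the values $0$ on $m$ and $p(t)$ on $\ell$. Thus $\H^1(M;L_t)$ is the kernel of multiplication by $kp(t)$. The Newton polytope of $p$ is not centrally symmetric, so $p(t^{-1})\neq0$ at a generic zero of $p$. Again $p=0$ is a jump hypersurface.

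When $d=3$, a theorem of Myers \cite{Myers} lets us choose $K$ in its homotopy class so that its complement is hyperbolic. Then $M$ is hyperbolic for all large $k$, by Thurston's Dehn surgery theorem \cite{Thurston}.

\subsection{} \label{calabi-yau}
We turn to Serre duality. Let $X$ be a smooth connected projective variety of dimension $d\geq3$, with $\H^1(X,\cO_X)=0$ and with a nowhere vanishing holomorphic $d$-form $\vol$. Embed $X$ in $\bP^N$ by a complete linear system. Choose a smooth hyperplane section $S$ and a point $o\in S$.

Let $\Omega(o,S)$ be the dg category with the two objects $\cO_o$ and $\cO_S$ that computes their $\Ext$ groups. Concretely, choose finite locally free resolutions, and take Dolbeault forms with values in the $\hom$ complexes. Integrating the supertrace against $\vol$ gives a trace $\tr$ of degree $d$, which induces Serre duality. Both objects are simple, so the assumptions of section~\ref{consequences} hold. Flat deformations of a sheaf are given by Maurer--Cartan elements \cite{FIM}, and the twisted complexes compute $\Ext$ groups relative to the base.

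Choose affine coordinates $x_1,\dots,x_N$ centered at $o$ such that $S = \{x_N=0\}$. Choose also algebraic local coordinates $\xi = (\xi_1,\dots,\xi_d)$ on $X$ centered at $o$. Moving the point gives a chart $\omega_1$ over $P_1 = \bC[[\xi]]$. Moving the hyperplane section to
$$ S_s = \{f = 0\}, \qquad f = x_N + s_0 + s_1x_1+\dots+s_{N-1}x_{N-1}, $$
gives a Maurer--Cartan element $\omega_2$ over $P_2 = \bC[[s_0,\dots,s_{N-1}]]$. This too is a chart. Indeed, $\Ext^1(\cO_S,\cO_S) = \H^1(\cO_S)\oplus\H^0(\cO_S(1))$. The first summand vanishes by Kodaira vanishing and $\H^1(\cO_X)=0$, and the second is the tangent space to the linear system.

For the moving point $q$, the complex $\operatorname{RHom}(\cO_{S_s},\cO_q)$ is $\bC[[\xi,s]] \xrightarrow{\,f\,} \bC[[\xi,s]]$, in degrees $0$ and $1$. Hence $(f)$ is a jump ideal. Moreover $\Ext^\bullet(\cO_q,\cO_q) = \bigwedge^\bullet T_qX$. Under this identification Kodaira--Spencer classes are tangent vectors, and $\tr$ is a nonzero constant multiple of $\vol$.

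\subsection{Theorem} \label{holomorphic}
\emph{For every $X$, $S$, and $o$ as in section~\ref{calabi-yau}, the dg category $\Omega(o,S)$ has no finite $d$-oriented model.}

\subsection*{Proof}
Suppose that $(A,\varepsilon)$ is one. Let $y_a$, $V_a$, $u_a$, and $\Theta_a$, for $a=1,2$, be as in sections~\ref{transport} and~\ref{consequences}. By~(\ref{algebraic ideals}), the ideal $(f)$ is the completion of an ideal $\fJ\subseteq\bC[V_1\times V_2]$.

First we show that $u_1$ is a nonzero constant. Over the fraction field of $\bC[[\xi,s]]/(f)$ there are nonzero $\Ext$ groups between the two objects. Serre duality and~(\ref{same multiplier}) give
$$ u_1(\xi) = u_2\Bigl(-x_N-\sum_{0<i<N}s_ix_i,\ s_1,\dots,s_{N-1}\Bigr). $$
In particular $u_1(0)=u_2(0)$, so both are nonzero. Differentiating in $\xi$ shows that $\d u_1\wedge(\d x_N+\sum s_i\,\d x_i)=0$. Since $u_1$ does not depend on $s$, we get $\d u_1\wedge\d x_i=0$ for every $i$. The $\d x_i$ span the cotangent bundle, whose rank is at least two, so $\d u_1=0$.

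Now consider the pairs consisting of a point $q$ and a hyperplane through both $q$ and $o$. They are parameterized by
$$ R = \bC[[\xi,s]]/(f,s_0). $$
This ring is regular, because $S$ is smooth. It is the completed local ring at the origin of the subscheme $Y\subseteq V_1\times V_2$ cut out by $\fJ$ and $\fJ(0,-)$. Let $E$ be the fraction field of $R$, and let $F\subseteq E$ be the fraction field of $\cO_{Y,0}$. Thus $F$ is generated by the coordinates of $y_1$ and $y_2$.

For any finite extension $F'\subseteq E$ of $F$, the space of K\"ahler $1$-forms on $F'$ becomes, after extending scalars to $E$, the space of continuous $1$-forms on $R$ tensored with $E$. This space is spanned by the $\d\xi_j$ and by $\d s_1,\dots,\d s_{N-1}$, subject to the single relation $\d f=0$. Modulo the $\d\xi_j$, the relation reads
\begin{equation} \label{incidence}
x_1\,\d s_1+\dots+x_{N-1}\,\d s_{N-1} = 0.
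\end{equation}
It is nontrivial, since $R/(s)$ is the completed local ring of $S$ at $o$. So the $\d\xi_j$ are independent, and $\bC(X)$ embeds in $E$. We will show that the hyperplane, and then the point, are algebraic over $F$.

Let $\xi'$ be a new set of variables. Substituting $y_1(\xi')$ and $y_2(s)$ into $\fJ$ gives an ideal of $E[[\xi']]$ with generators in $F[[\xi']]$. This ideal is generated by $f_s(\xi')$, where $f_s = x_N+\sum s_ix_i$. Every derivation $D$ of $E$ over $F$ preserves it. Hence the linear form $\sum (Ds_i)x_i$ vanishes on the formal neighborhood of $o$ in the hyperplane section $S_s\subset X_E$. That section is smooth and connected, so the linear form vanishes on all of it, and is therefore a scalar multiple of $f_s$. The coefficient of $x_N$ shows that the scalar is zero, so $Ds_i=0$ for all $i$. Thus $F' = F(s)$ is finite over $F$.

The span of the $\d\xi_j$ is also the span of the differentials of the coordinates of $y_1$, and so it is defined over $F'$. The forms $\d s_i$ are defined over $F'$ as well. Hence their unique linear relation~(\ref{incidence}) modulo that span is defined over $F'$ up to scale: the ratios of $x_1,\dots,x_{N-1}$ lie in $F'$. Since $x_N = -\sum s_ix_i$, the point $[x_1:\dots:x_N]$ is defined over $F'$. This point is the image of $q$ under projection from $o$. The projection is generically finite on $X$. Otherwise $X$ would be a cone with vertex $o$, hence a linear space, which has no holomorphic volume form. It follows that the compositum $F''$ of $F'$ and $\bC(X)$ in $E$ is finite over $F$.

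By~(\ref{theta}) and the last paragraph of section~\ref{calabi-yau}, the exact form $\Theta_1$ is a nonzero constant multiple of $\vol$ on $F''$. This contradicts Lemma~\ref{periods}. \qed

\subsection{} \label{diagonals}
The homotopy Frobenius algebras of \cite{JF13,JF16} resolve the dioperad $\Frob_{0,d}^\oco$ of commutative Frobenius algebras without unit or counit. Strict algebras over it can be infinite-dimensional, so one might hope to escape Theorem~\ref{betti} that way. We now rule this out.

Let $A$ be a dg algebra, of any dimension, whose cohomology is finite-dimensional, nonzero, and unital. A \define{strict diagonal} of degree $d$ is a cocycle $\chi$ of degree $d$ in the algebraic tensor product $A\otimes A$ with three properties:
\begin{itemize}
\item the graded flip sends $\chi$ to $(-1)^d\chi$;
\item $(a\otimes1)\chi = (-1)^{d|a|}\chi(1\otimes a)$ for all $a\in A$;
\item the class of $\chi$ is a nondegenerate tensor in $\H^\bullet(A)\otimes\H^\bullet(A)$.
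\end{itemize}
The diagonal class in the cohomology of a closed oriented manifold is an example. If $A$ is a strict $\Frob_{0,d}^\oco$-algebra with comultiplication $\Delta$, and $v$ is a cocycle representing $1$, then $\Delta(v)$ has the first two properties. So does $\Delta(1)$ in a unital symmetric Frobenius algebra without counit.

\subsection{Lemma} \label{fitting}
\emph{A dg algebra with a strict diagonal of degree $d$ has a finite $d$-oriented model.}

\subsection*{Proof}
Let $I$ be the smallest subspace with $\chi\in I\otimes I$. It is finite-dimensional, and it is a subcomplex because $\chi$ is closed. By the first two properties it is a two-sided ideal. By the third, $\H^\bullet(I)\to\H^\bullet(A)$ is onto. Choose a cocycle $v\in I^0$ representing $1$. The spectral projection of $v$ for the eigenvalue $1$ is a polynomial in $v$ without constant term. It is a closed idempotent $e\in I$ representing $1$.

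Left and right multiplication by $e$ are commuting idempotent cochain maps that induce the identity on cohomology. Hence $eAe\subseteq I$ is a finite-dimensional unital model of $A$. It has the strict diagonal $\chi_e = (e\otimes e)\chi(e\otimes e)$.

Among all closed idempotents representing $1$, choose $e$ so that $\dim eAe$ is minimal. Apply the first paragraph to $(eAe,\chi_e)$. It produces an idempotent $e'$ in the ideal spanned by the tensor factors of $\chi_e$, and minimality forces $e'=e$. So that ideal is all of $eAe$, and $\chi_e$ is a nondegenerate tensor. Define $\varepsilon$ by $(\varepsilon\otimes\mathrm{id})\chi_e = e$. Then $\varepsilon$ kills coboundaries and is nonzero on cohomology. By the second property, the pairing $\varepsilon(ab)$ is inverse to $\chi_e$, and by the first it is graded symmetric. \qed

\subsection{Corollary} \label{rectification}
\emph{Let $M$ satisfy the hypotheses of Theorem~\ref{betti}. Then no model of $\Omega^\bullet(M)$, of any dimension, has a strict diagonal of degree $d$. In particular, no homotopy Frobenius structure on $\Omega^\bullet(M)$ that extends the wedge product and lifts Poincar\'e duality is equivalent to a strict Frobenius algebra.} \qed\\[-4pt]

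The second sentence follows from the first because an equivalence preserves both the underlying dg algebra, up to quasiisomorphism, and the comultiplication on cohomology. It applies to the canonical quasilocal structure of \cite{JF13,JF16}. For commutative algebras alone, one can also deduce it from Lemma~\ref{fitting} and \cite{BW20}.

\subsection{} \label{potentials}
We finish in dimension $d=3$, where Poincar\'e and Serre duality are encoded by a Chern--Simons potential. A \define{potential} $W$ on a finite quiver $Q$ is a possibly infinite linear combination of cyclic paths of length at least two. It is \define{polynomial} if the combination is finite. We allow terms of length two, which describe massive fields.

The pair $(Q,W)$ determines a cyclic $A_\infty$-category $A_{Q,W}$ \cite{KS08}. Its objects are the vertices. It has identities in degree $0$, arrows in degree $1$, and their duals in degrees $2$ and $3$. The terms of $W$ of length $k+1$ give the $k$-ary operation. A formal change of variables in $W$ induces an $A_\infty$-isomorphism. Adding a pair of opposite arrows $\alpha,\beta$ together with a nonzero multiple of $\alpha\beta$ adds an acyclic summand; compare \cite{DWZ}.

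Cyclic minimal models exist \cite{KS09}, so the cochains of any closed connected oriented $3$-manifold are quasiisomorphic to some $A_{Q,W}$. The same holds for the objects $\cO_S$ and $\cO_o[-1]$ on a Calabi--Yau threefold, since the $\Ext$ groups between them lie in degrees $1$ and $2$.

\subsection{Corollary} \label{transcendence}
\emph{Let $\Omega$ be either the de Rham algebra of a $3$-manifold satisfying the hypotheses of Theorem~\ref{betti}, or the dg category on the objects $\cO_S$ and $\cO_o[-1]$ for a threefold $X$ as in section~\ref{calabi-yau}. Then $\Omega$ is not quasiisomorphic to $A_{Q,W}$ for any finite quiver $Q$ and any polynomial potential $W$.}

\subsection*{Proof}
Suppose that $W$ is polynomial and contains a term $c\,ab$, where $a$ and $b$ are paths of length at least two. Add new arrows $\alpha$ and $\beta$ parallel to $a$ and $b$, and replace $W$ by
$$ W - c\,(\alpha-a)(\beta-b). $$
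After the change of variables $\alpha\mapsto\alpha+a$, $\beta\mapsto\beta+b$, this becomes $W - c\,\alpha\beta$. So the quasiisomorphism class of $A_{Q,W}$ is unchanged, while the term $ab$ has been traded for three shorter ones. After finitely many steps, every term has length two or three. Then $A_{Q,W}$ is a finite-dimensional dg category with a trace of degree $3$ that is nonzero on cohomology. Dg categories that are $A_\infty$-quasiisomorphic are joined by a zigzag of quasiisomorphisms, and shifting an object does not affect the existence of a finite oriented model. This contradicts Theorem~\ref{betti} or Theorem~\ref{holomorphic}. \qed

\subsection{}
Corollary~\ref{transcendence} applies, for instance, to every smooth quintic threefold. It concerns the noncommutative potential, which describes all ranks at once, so it is consistent with the algebraic Darboux charts of \cite{BBJ} at any one fixed rank. For polystable sheaves, Toda \cite{Toda} proved that the potential can be chosen convergent. Our object $\cO_S\oplus\cO_o[-1]$ is a complex, and we have not produced an example that is a polystable sheaf. Nor do we claim that the hypotheses of Theorem~\ref{betti} are necessary: we do not have a characterization of the closed manifolds that admit a finite oriented model.

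\end{document}
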